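\documentclass[letterpaper,12pt]{amsart}
\title{Symbolic Powers of Perfect Graphs by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}

\begin{document}

\begin{abstract}
Sullivant proved that an edge ideal is $1$-differentially perfect exactly when its graph is perfect, and that this happens exactly when its symbolic powers are generated by products of cliques. His argument passes to blowup graphs and invokes three theorems of Lov\'asz. We give a self-contained proof in which one short induction on the degree of a monomial replaces all of these. The inductive step consists of choosing a basis and computing a scalar product.
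\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a radical ideal in the polynomial ring $\kk[\bfx] = \kk[x_1,\ldots,x_n]$ over a field. Its symbolic power $I^{(s)}$ is the intersection of the primary components of $I^s$ at the minimal primes of $I$. Its secant ideal $I^{\{s\}}$, the join of $s$ copies of $I$, is
$$I^{\{s\}} \quad = \quad \left\{ f \,\, | \,\, f(\bfy_1+\cdots+\bfy_s) \in I(\bfy_1)+\cdots+I(\bfy_s) \right\},$$
where each $\bfy_j = (y_{j1},\ldots,y_{jn})$ is a vector of new variables. Sullivant \cite{Sullivant} calls $I$ \emph{$1$-differentially perfect} if
\begin{equation}\label{eq:rec}
I^{(s)} \quad = \quad I^{\{s\}} + \sum_{i=1}^{s-1} I^{(i)} I^{(s-i)} \qquad \mbox{for all } s \geq 1.
\end{equation}
His main theorem \cite[Thms.~3.2 and 3.10]{Sullivant} says that the edge ideal of a graph satisfies (\ref{eq:rec}) exactly when the graph is perfect, and it lists generators of the symbolic powers in that case.

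The purpose of this note is to prove that theorem, in both directions and over any field, from the definitions. The original proof builds a blowup graph for each monomial. It then applies the Perfect Graph Theorem and the Replication Lemma \cite{Lovasz1}, and the theorem that a minimal imperfect graph has $\alpha\omega+1$ vertices \cite{Lovasz2}. Here no blowup is built and no result about perfect graphs is assumed.

Section 2 decides which monomials lie in the symbolic powers and secant ideals of an arbitrary edge ideal. Section 3 compares our argument with earlier ones and proves the theorem. It ends with Sullivant's extension to all ideals generated by quadratic monomials. His separate results on antichain and determinantal ideals are not treated here.

A small example shows what has to be done. Let $I$ be the edge ideal of the path with edges $12,23,34$, and read the exponents of $x_1x_2^2x_3^2x_4$ as weights on the vertices. The total weight is $6$, and the heaviest independent sets, $\{1,3\}$ and $\{2,4\}$, have weight $3$. As a result the monomial lies in $I^{(6-3)}$. The clique $\{1,2\}$ meets both of these sets, so dividing by $x_1x_2$ lowers the largest weight of an independent set to $2$. Two more such steps give the factorization $(x_1x_2)(x_2x_3)(x_3x_4)$. The main task is to show that in a perfect graph such a clique always exists.

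\section{Preliminaries}

In this section $G$ is any simple graph on $[n] = \{1,\ldots,n\}$, and $I = I(G)$ is its edge ideal, generated by the products $x_ix_j$ over the edges $ij$. For $V \subseteq [n]$ we write $\bfe_V$ for the incidence vector, $m_V = \bfx^{\bfe_V}$ for the monomial, and $G_V$ for the induced subgraph. The empty set counts both as a clique and as an independent set. We call $V$ \emph{$s$-colorable} if it is a union of $s$ independent sets. We will often use that a clique and an independent set share at most one vertex.

For $\bfa \in \nn^n$ put $\bfa(V) = \sum_{i \in V} a_i$ and $|\bfa| = \bfa([n])$, and let
$$\alpha(\bfa) \quad = \quad \max \left\{ \bfa(A) \,\, | \,\, A \mbox{ is independent in } G \right\}.$$
Then $\alpha(V) := \alpha(\bfe_V)$ is the largest size of an independent subset of $V$. The first two lemmas are known; compare \cite[Lemma 3.6]{Sullivant} and \cite[Thm.~3.2]{SS}. We include their proofs.

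\begin{lemma}\label{lem:symb}
The ideal $I^{(s)}$ is spanned by the monomials $\bfx^\bfa$ with $|\bfa| - \alpha(\bfa) \geq s$.
\end{lemma}

\begin{proof}
The minimal primes of $I$ are the ideals $P_A = \langle x_i \,|\, i \notin A \rangle$ with $A$ a maximal independent set. Since $I$ is radical and each $P_A^s$ is primary, $I^{(s)} = \bigcap_A P_A^s$. The ideal $P_A^s$ is spanned by the $\bfx^\bfa$ with $|\bfa| - \bfa(A) \geq s$.
\end{proof}

\begin{lemma}\label{lem:sec}
The ideal $I^{\{s\}}$ is spanned by the monomials whose support is not $s$-colorable.
\end{lemma}

\begin{proof}
The monomials occurring in $(\bfy_1+\cdots+\bfy_s)^\bfa$ have the form $\bfy_1^{\bfb_1}\cdots\bfy_s^{\bfb_s}$ with $\sum_j \bfb_j = \bfa$. Different vectors $\bfa$ contribute different monomials, and $\sum_j I(\bfy_j)$ is a monomial ideal, so $I^{\{s\}}$ is a monomial ideal. If one of these monomials lies outside $\sum_j I(\bfy_j)$, then every $\bfb_j$ has independent support, so the support of $\bfa$ is $s$-colorable. Conversely, a proper $s$-coloring $c$ of the support gives the monomial $\prod_i y_{c(i),i}^{a_i}$, which occurs with coefficient $1$ and lies outside $\sum_j I(\bfy_j)$.
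\end{proof}

The next lemma compares the two ideals. Its equality case is what lets us avoid minimal imperfect graphs.

\begin{lemma}\label{lem:compare}
If $\bfx^\bfa \in I^{\{s\}}$, then $|\bfa| - \alpha(\bfa) \geq s$, so $I^{\{s\}} \subseteq I^{(s)}$. If moreover $|\bfa| - \alpha(\bfa) = s$, then the support $V$ of $\bfa$ contains a clique of size $s+1$.
\end{lemma}

\begin{proof}
Take an independent set $A \subseteq V$ with $\bfa(A) = \alpha(\bfa)$, and let $T = V \setminus A$. As $V$ is not $s$-colorable, $T$ is not $(s-1)$-colorable. Hence $s \leq |T| \leq \bfa(T) = |\bfa| - \alpha(\bfa)$. In the case of equality $T$ has $s$ vertices and needs $s$ colors, so it is a clique. Some vertex of $A$ is adjacent to all of $T$. Otherwise each vertex of $A$ could take the color of a nonneighbor in $T$, and $V$ would be $s$-colorable.
\end{proof}

\section{Symbolic Powers of Perfect Graphs}

We now turn to the main theorem. Write $\omega(G)$ for the largest size of a clique of $G$, and $\overline{G}$ for the complementary graph.

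\begin{defn}
The graph $G$ is \emph{perfect} if every $V \subseteq [n]$ is $\omega(G_V)$-colorable.
\end{defn}

\begin{thm}[Sullivant]\label{thm:main}
For a graph $G$ with edge ideal $I$, over any field, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is perfect.
\item[(b)] For all $s \geq 1$,
$$I^{(s)} = \left< \prod_{j=1}^l m_{K_j} \,\, \Big| \,\, K_j \mbox{ a clique}, \,\, |K_j| \geq 2, \,\, \sum_{j=1}^l (|K_j|-1) = s \right>.$$
\item[(c)] $I$ is $1$-differentially perfect.
\end{enumerate}
\end{thm}

Villarreal \cite[Cor.~3.3]{Villarreal} also proved that (a) implies (b), from the polyhedral theorems of Lov\'asz and Chv\'atal. Later treatments \cite{DV,MRV} likewise quote characterizations of perfect graphs. Some such input is unavoidable: on squarefree monomials, (b) says that $\overline{G}$ is perfect, so Theorem \ref{thm:main} contains the Perfect Graph Theorem. For us all of this input is the next lemma.

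Its statement is the classical weighted min-max theorem of Fulkerson and Lov\'asz \cite{Fulkerson,Lovasz1}, and its proof combines three older ideas. The search for a clique that meets all largest independent sets is due to Lov\'asz \cite{Lovasz1}. The passage to at most $n$ linearly independent sets, and to their sum $\bfw$, comes from the coloring algorithm of Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS} (see also \cite[\S 8]{CTTV}). There the existence of a set meeting all of them is deduced from Lov\'asz's theorems. Deleting one vertex at a time and comparing $\alpha\omega$ with the dimension $n$ is the method of Gasparian \cite{Gasparian}, which goes back in part to Padberg \cite{Padberg}.

Gasparian's argument is the closest to ours. It constructs $\alpha\omega+1$ independent sets and as many cliques, determines all their intersections, and uses the nonsingularity of the resulting matrix. Weights are then usually handled by the Replication Lemma. What is new here, to our knowledge, is that when the basis is chosen first, the single inequality (\ref{eq:count}) replaces all of these steps.

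\begin{lemma}\label{lem:factor}
If $G$ is perfect, then every $\bfa \in \nn^n$ is a sum of at most $\alpha(\bfa)$ incidence vectors of cliques.
\end{lemma}

\begin{proof}
We use induction on $|\bfa|$, the case $\bfa = {\bf 0}$ being trivial. After deleting the vertices of weight zero we may assume that all $a_i \geq 1$. Put $k = \alpha(\bfa) \geq 1$, and call an independent set $A$ \emph{heavy} if $\bfa(A) = k$. It suffices to find a clique $K$ that meets every heavy set, for then $\alpha(\bfa - \bfe_K) \leq k-1$ and induction applies to $\bfa - \bfe_K$.

Among the incidence vectors of heavy sets choose a basis $\bfe_{A_1},\ldots,\bfe_{A_d}$ of their span in $\qq^n$, so that $d \leq n$. A clique $K$ meets a heavy set $A$ exactly when $(k\bfe_K - \bfa)\cdot \bfe_A = 0$. This condition is linear in $\bfe_A$, so $K$ need only meet $A_1,\ldots,A_d$. The number of these sets that it meets is $\bfw(K)$, where $\bfw = \bfe_{A_1}+\cdots+\bfe_{A_d}$.

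Suppose then that $\bfw(K) \leq d-1$ for every clique $K$. For each vertex $v$, the vector $\bfa - \bfe_{\{v\}}$ is by induction a sum of at most $k$ incidence vectors of cliques. Therefore
\begin{equation}\label{eq:count}
kd - w_v \,\, = \,\, \bfw \cdot (\bfa - \bfe_{\{v\}}) \,\, \leq \,\, k(d-1),
\end{equation}
that is, $w_v \geq k$. Since $G$ is perfect, $[n]$ is a union of $\omega(G)$ independent sets, and each has at most $k$ vertices. So a largest clique $Q$ satisfies
$$\bfw(Q) \,\, \geq \,\, k\,\omega(G) \,\, \geq \,\, n \,\, \geq \,\, d,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) $\Rightarrow$ (b). If $\bfx^\bfa = m_{K_1}\cdots m_{K_l}$ is one of the listed products, then $|\bfa| = s+l$ and $\alpha(\bfa) \leq l$, so $\bfx^\bfa \in I^{(s)}$ by Lemma \ref{lem:symb}. Conversely, let $\bfx^\bfa \in I^{(s)}$. Lemma \ref{lem:factor} gives $\bfx^\bfa = m_{K_1}\cdots m_{K_l}$ with $l \leq \alpha(\bfa)$ nonempty cliques, and $\sum_j (|K_j|-1) = |\bfa| - l \geq s$. Shrink the cliques, keeping them nonempty, until this sum equals $s$, and discard the singletons. The result is a listed product dividing $\bfx^\bfa$.

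(b) $\Rightarrow$ (c). The right side of (\ref{eq:rec}) lies in the left side, by Lemma \ref{lem:compare} and the general inclusion $I^{(i)}I^{(s-i)} \subseteq I^{(s)}$. A listed product with $l = 1$ lies in $I^{\{s\}}$ by Lemma \ref{lem:sec}. One with $l \geq 2$ lies in $I^{(i)}I^{(s-i)}$ for $i = |K_1|-1$.

(c) $\Rightarrow$ (a). We show by induction on $|V|$ that every $V \subseteq [n]$ is a union of at most $\alpha(V)$ cliques. Let $s = |V| - \alpha(V)$. If $s = 0$, use singletons. Otherwise $m_V \in I^{(s)}$. The summands in (\ref{eq:rec}) are monomial ideals, so $m_V$ lies in one of them. If $m_V \in I^{\{s\}}$, take the clique of size $s+1$ given by Lemma \ref{lem:compare}, together with the other $\alpha(V)-1$ vertices as singletons. If $m_V \in I^{(i)}I^{(s-i)}$, then $V$ is a disjoint union of nonempty sets $U$ and $W$ with $m_U \in I^{(i)}$ and $m_W \in I^{(s-i)}$. By Lemma \ref{lem:symb},
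$$\alpha(U) + \alpha(W) \,\, \leq \,\, (|U| - i) + (|W| - s + i) \,\, = \,\, \alpha(V),$$
and we apply induction to $U$ and $W$.

This proves that $\overline{G}$ is perfect. Lemma \ref{lem:factor}, applied to $\overline{G}$ and $\bfe_V$, now partitions any $V$ into at most $\omega(G_V)$ independent sets of $G$. Hence $G$ is perfect.
\end{proof}

\begin{rmk}
Perfection enters Lemma \ref{lem:factor} only through the inequality $k\,\omega(G) \geq n$. For the five-cycle with $\bfa = (1,1,1,1,1)$ we have $k = 2$, $d = 5$, and $\bfw = (2,2,2,2,2)$. Here (\ref{eq:count}) is an equality, and the argument stops only because $k\,\omega(G) = 4$.
\end{rmk}

The same proof gives the extension to ideals containing squares \cite[Thm.~3.13]{Sullivant}. As in that paper, we take $\kk$ of characteristic zero and replace each symbolic power in (\ref{eq:rec}) by the differential power $I^{\langle s \rangle}$. This is the ideal of all $f$ whose partial derivatives of orders $0,\ldots,s-1$ lie in $I$.

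\begin{thm}[Sullivant]
Let ${\rm char}\,\kk = 0$ and $\sigma \subseteq [n]$. The ideal $I = I(G) + \langle x_i^2 \,|\, i \in \sigma \rangle$ satisfies {\rm (\ref{eq:rec})} with differential powers exactly when $G$ is perfect.
\end{thm}

\begin{proof}
Obtain $\bfa'$ from $\bfa$ by replacing $a_i$ with $\min(a_i,1)$ for $i \in \sigma$. The largest degree of a divisor of $\bfx^\bfa$ outside $I$ is $\alpha(\bfa')$, so $I^{\langle s \rangle}$ is spanned by the $\bfx^\bfa$ with $|\bfa| - \alpha(\bfa') \geq s$. No multinomial coefficient vanishes in $\kk$, so the expansion in Lemma \ref{lem:sec} shows that $I^{\{s\}}$ is spanned by the monomials that are not products of $s$ monomials outside $I$. A monomial outside $I^{\langle s \rangle}$ is a monomial outside $I$ times at most $s-1$ variables. Hence $I^{\{s\}} \subseteq I^{\langle s \rangle}$. With the Leibniz rule, this puts the right side of (\ref{eq:rec}) inside the left side.

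Let $G$ be perfect and $\bfx^\bfa \in I^{\langle s \rangle}$. By Lemma \ref{lem:factor}, factor $\bfx^{\bfa'}$ into at most $\alpha(\bfa')$ monomials of nonempty cliques. Whenever $a_i > a_i'$, multiply the factor containing $x_i$ by $x_i^{a_i - a_i'}$. This gives $\bfx^\bfa = \prod_j u_j$, where $\sum_j (\deg u_j - 1) \geq s$ and every quadratic divisor of every $u_j$ lies in $I$. Pass to nonconstant divisors of the $u_j$ for which the sum equals $s$, and discard the linear ones. Each remaining $u_j$ lies in $I^{\{\deg u_j - 1\}} \subseteq I^{\langle \deg u_j - 1 \rangle}$, so their product, and with it $\bfx^\bfa$, lies in the right side of (\ref{eq:rec}).

For the converse, a squarefree monomial lies in $I^{\langle s \rangle}$ or $I^{\{s\}}$ exactly when it lies in $I(G)^{(s)}$ or $I(G)^{\{s\}}$, respectively. The proof of (c) $\Rightarrow$ (a) involves only squarefree monomials, so it applies unchanged.
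\end{proof}

\end{document}
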